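# Hamming Balls Solve the Edge-Isoperimetric Problem for Large Even Powers of the Hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $r$-th power $Q_n^r$ of the hypercube joins binary words of length $n$ that differ in at most $r$ places. A problem going back to Kahn, Kalai and Linial asks for the sets of a given size with the smallest edge boundary. Let $\delta n\le k\le(\frac12-\delta)n$ and $r_0(\delta)\le r<2k$. We prove that for even $r$, the Hamming balls of radius $k$ are the only optimal sets of their size, while for odd $r$ they are never optimal. The even case is an exact counting version of Kleitman's diameter theorem. Earlier bounds at these sizes lost a factor of order $r$, and were trivial beyond the typical distance between two points of the ball. We also determine the optimum up to a factor $1+o(1)$ at all intermediate sizes, when $r\to\infty$ is even and $r=o(n)$. The proof combines couplings of random maximal chains with forward and reverse hypercontractive inequalities that improve for down-sets.

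## 1. Introduction

Write $d_{\rm H}$ for the Hamming distance on $\{0,1\}^n$, $|x|$ for the weight of $x$, and $S_k$, $B_k$ for the sphere and the ball of radius $k$ about the origin. Put
$$N(A,A'):=|\{(x,y)\in A\times A':d_{\rm H}(x,y)\le r\}|,\qquad N(A):=N(A,A).$$
The edge boundary of $A$ in $Q_n^r$ has size $|\partial A|=|A||B_r|-N(A)$. The edge-isoperimetric problem therefore asks for $N_{\max}(M):=\max_{|A|=M}N(A)$. We call the maximizers *optimal*.

For $r=1$, lexicographic segments are optimal [1, 3, 4, 8]. For general $r$, Kahn, Kalai and Linial [5] proved that subcubes are optimal at $M=2^{n-1}$. Yu [17] proved the same at $M=2^{n-2}$ for $r\le n/2-1$, and related the problem at constant density to i.i.d. noise stability. At the other extreme, Kleitman's theorem [7] determines when $N_{\max}(M)=M^2$.

In the wide range between these extremes, only estimates were available. Those of Rashtchian and Raynaud [16] are tight up to a factor $e^{O(r)}$. Kirshner and Samorodnitsky [6] showed that $B_k$ is optimal up to a factor $O(r)$ for even $r\le 2k(n-k)/n$. For $r=2$, their constant was recently improved in [9]. Exponents for the related two-set problems are studied in [12, 18, 19].

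### 1.1. Ball-Noise Stability and the Critical Distance

In the language of [17], $N(A)/(2^n|B_r|)$ is the ball-noise stability of $1_A$, and $N(A)/|A|^2$ is the distribution function of the distance between two random points of $A$. Set
$$\sigma:=k/n,\qquad \beta:=r/n,\qquad \beta_*:=2\sigma(1-\sigma),\qquad \rho:=1-\beta/\beta_* .$$
Two random points of $B_k$ are at distance about $\beta_*n$. Call a pair *near* if its distance is at most $r$, and *far* otherwise. For $\rho>0$, near pairs are rare and we maximize their number. For $\rho<0$, far pairs are rare and we minimize their number, which is the supersaturation problem for Kleitman's theorem. Our result covers both regimes and the transition between them.

### 1.2. Main Results

**Theorem 1 (Exact Isoperimetry).** *For every $\delta>0$ there is $r_0$ such that the following hold whenever $\delta n\le k\le(\frac12-\delta)n$ and $r_0\le r<2k$.*

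1. *If $r$ is even, every $A\subseteq\{0,1\}^n$ with $|A|=|B_k|$ satisfies $|\partial A|\ge|\partial B_k|$ in $Q_n^r$. Equality holds only if $A$ is a Hamming ball.*
2. *If $r$ is odd, $B_k$ is not optimal.*

For $r\ge2k$ the ball is a clique, so it is optimal for every even $r\ge r_0$ simultaneously.

The threshold $r_0$ must depend on $\delta$. To see this, fix $r$ and let $n\to\infty$. At least a fraction $(1-2\sigma)/4-o(1)$ of the edges starting in $B_k$ leave it. For a lexicographic segment of the same size this fraction is $O(r(1-2\sigma)^2)$, which is smaller when $\sigma$ is close to $\frac12$.

**Theorem 2 (All Sizes).** *Fix $\delta>0$. Let $\delta n\le k\le(\frac12-\delta)n$ and $|B_{k-1}|<M\le|B_k|$, and let $r\le n$ tend to infinity through even values. Then $N_{\max}(M)=\Theta_\delta(N(B_k))$. If also $r=o(n)$, then*
$$N_{\max}(M)=(1+o(1))\,\frac{M}{1-2\sigma}\binom{k}{r/2}\binom{n-k}{r/2}.$$

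We do not treat $k=o(n)$ or $k/n\to\frac12$, and we do not identify the optimal sets for odd $r$.

To prove Theorem 1, we view a compressed set as a ball with a random radius, namely the height at which a random maximal chain leaves the set. We bound $N(A)$ by coupling two chains. Hypercontractivity then forces the random radius of an optimal set to equal $k$ with overwhelming probability, and a local argument gives equality.

Several ingredients have antecedents. Sphere noise is compared with i.i.d. noise in [15, 17], and random chains are used to pass between slices and the cube in [2]. Statement 1 of Lemma 2 is, in the forward direction, the biased two-point inequality of Latała and Oleszkiewicz (see [11] and [10, Ch. 10]). Its reverse direction corresponds to the convexity properties studied in [18].

## 2. Proof of Theorem 1

We identify words with subsets of $[n]$, and write $B:=B_k$ and $A_i:=A\cap S_i$. Far pairs are counted by $\overline N$. Logarithms are natural, $H$ is entropy, $h$ is binary entropy, and $D$ is relative entropy.

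### 2.1. Parity and Compressions

Let $F(j)$ be the number of points of $B$ near a fixed point of weight $j$, and let $\overline F:=|B|-F$. Compare $z\subseteq[n-1]$, $|z|=j$, with $z\cup\{n\}$, counting along each line in direction $n$. This gives
$$F(j)-F(j+1)=|\{z'\subseteq[n-1]:|z'|=k,\ d_{\rm H}(z,z')=r\}|.$$
So $F$ is nonincreasing. The gap $\Delta:=F(k)-F(k+1)$ is $0$ for odd $r$, and $\binom k{r/2}\binom{n-1-k}{r/2}$ for even $r$. For $|A|=|B|$, put $A^+:=A\setminus B$ and $A^-:=B\setminus A$. Then
$$N(A)-N(B)=2N(A^+,B)-2N(A^-,B)+N(A^+)+N(A^-)-2N(A^+,A^-).\tag{1}$$
For odd $r$, exchange a point of $S_k$ for a disjoint point of $S_{k+1}$. Then (1) equals $2$, which proves Statement 2.

From now on $r$ is even. Down-compressions followed by left shifts turn any set into a shifted down-set without decreasing $N$ (see [16]).

If an optimal set is turned into $B$ in this way, then it was a ball. Indeed, shifts preserve weights, so only the down-compressions need to be undone. Up to symmetry, suppose that compressing an optimal $A'$ in direction $n$ gives $B$. Then $A'$ contains one point of each line over a $k$-subset of $[n-1]$. Two such lines at distance exactly $r$ must make the same choice, since otherwise $N(A')<N(B)$. Any two $k$-sets at distance $2$ have a common neighbor at distance $r$. So all the choices agree, and $A'$ is a ball.

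Suppose that Statement 1 fails. We obtain a sequence of parameters with $r\to\infty$ and optimal shifted down-sets $A\ne B$ with $|A|=|B|$. Passing to a subsequence, we assume that $\sigma$ and $\beta$ converge, that $\rho$ has constant sign, and that one of the following holds.

- **Case I:** $\beta\to0$.
- **Case II:** $0<\lim\beta<2\lim\sigma$ and $|\rho|\ge n^{-0.49}$.
- **Case III:** $\lim\beta=2\lim\sigma$.
- **Case IV:** $|\rho|<n^{-0.49}$.

Put $\varepsilon:=|A^+|/|B|$ and $\varepsilon_L:=|A\setminus B_{k+L}|/|B|$. Sections 2.3–2.6 prove the following proposition, and Section 2.7 derives a contradiction from it.

**Proposition 1.** *We have $\varepsilon\le e^{-c\rho^2n}$ in Cases I–III, and $\varepsilon\le e^{-cn^{0.03}}$ in Case IV.*

The positive constants $c,C$ may depend on the sequence. They do not depend on the small parameters $\eta,\eta_1,\eta_2$ chosen below, except in remainders written as $e^{-cn}$ or $e^{-c\rho^2n}$.

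### 2.2. Random Chains and Hypercontractivity

The *type* of $(x,y)$ is $(i,j,d)=(|x|,|y|,d_{\rm H}(x,y))$. It determines the numbers $n_{ab}$ of coordinates with $(x_l,y_l)=(a,b)$. There are $T_{ijd}=n!/\prod n_{ab}!$ pairs of this type.

Let $P_\varrho$ be the law of two $\mathrm{Bern}(\sigma)$ bits with correlation $\varrho$. Define $u,v$ by
$$P:=P_\rho=(1-\sigma-\tfrac\beta2,\tfrac\beta2,\tfrac\beta2,\sigma-\tfrac\beta2)\ \propto\ (1,uv,uv,u^2),$$
and put
$$\lambda:=\log\tfrac{1-\sigma}\sigma,\qquad\mu:=-\log u,\qquad p_*:=\lambda/\mu,\qquad\kappa:=\beta|\rho|.$$
We have $u\le1-c$. Both $1-v$ and $p_*-1$ have the sign of $\rho$ (see Appendix A). In Cases I and II they have order $|\rho|$, and $2-p_*\asymp\beta$. A pair of type $(i,j,d)$ satisfies
$$P^{\otimes n}(x,y)=e^{-nH(P)}u^{i+j-2k}v^{d-r}.\tag{2}$$
In particular, $\overline N(B)\le e^{nH(P)}$ when $\rho<0$. By Stirling's formula,
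$$e^{nH(P)}\le Cr\sqrt n\,T_{kkr},\qquad |B|\asymp\tbinom nk\asymp e^{nh(\sigma)}/\sqrt n,\qquad\Delta\asymp T_{kkr}/|B|.\tag{3}$$

In each case we choose a *window* $[k-2L,k+L]$ and work with the shifted down-set
$$A^*:=(A\cap B_{k+L})\cup B_{k-2L}.$$
Let $a_i$ be its density in $S_i$. Let $\theta_{ij}(d)$ be the proportion of pairs of type $(i,j,d)$ that lie in $A^*\times A^*$.

**Lemma 1.** *$\theta_{ij}(d)$ is nonincreasing over the feasible values of $d$.*

*Proof.* Choose coordinates $a<b$ at random, and a uniform pair $(x,y)$ of type $(i-1,j-1,d)$ on the other coordinates. With $f=1_{A^*}$,
$$\theta_{ij}(d)-\theta_{ij}(d+2)=\tfrac12\mathbb E\,[f(x\cup a)-f(x\cup b)][f(y\cup a)-f(y\cup b)].$$
Both factors are nonnegative because $A^*$ is shifted. ∎

For a uniform ordering $\pi$ of $[n]$, let $\pi_i$ be the set of its first $i$ entries. Define
$$t:=\max\{i:\pi_i\in A^*\},\qquad V=V(t):=|B_t|/|B|.$$
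Then $\mathbb P[t\ge i]=a_i$ and $\mathbb EV=|A^*|/|B|$. In the window,
$$\log\frac{V(t)}{V(t-1)}=\log\frac{n-t}{t}+O(1/n).\tag{4}$$

The *$P'$-coupling* of two orderings is defined as follows. Sample $(\xi,\xi')\sim P'^{\otimes n}$. Let $\pi$ list $\xi$ and then its complement, each in random order, and construct $\pi'$ independently from $\xi'$. Write $t',V'$ for the values attached to $\pi'$, and $d_{ij}:=d_{\rm H}(\pi_i,\pi'_j)$. By symmetry and the triangle inequality,
$$\mathbb P[t\ge i,t'\ge j]=\mathbb E\,\theta_{ij}(d_{ij}),\qquad|d_{ij}-d_{\rm H}(\xi,\xi')|\le\big||\xi|-i\big|+\big||\xi'|-j\big|.\tag{5}$$

Call $f\ge0$ *$a$-admissible* if $f(x\cup l)\le e^af(x)$ for all $x$ and $l$. Consider the inequalities
$$\text{(F)}\ \ \mathbb Ef(\xi)g(\xi')\le\|f\|_p\|g\|_p,\qquad\qquad\text{(R)}\ \ \mathbb Ef(\xi)g(\xi')\ge\|f\|_p\|g\|_p .$$

**Lemma 2.** *The following hold in every dimension.*

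1. *Let $P'=P$ and $p=p_*$, for any $0<\beta<2\sigma<1$. All $f,g\ge0$ satisfy (F) if $\rho>0$, and (R) if $\rho<0$.*
2. *In Cases I and II there is $c_0>0$ such that the same conclusion holds for $\frac{3\mu}2$-admissible $f,g$, whenever $P'=P_{\rho'}$ and $|\rho'-\rho|,|p-p_*|\le c_0\kappa$.*
3. *Let $P'=(1-2\sigma',\sigma',\sigma',0)$, where $\log\frac{1-\sigma'}{\sigma'}=\frac78\lambda$. For all sufficiently small $p>0$, (R) holds for $\frac{3\lambda}{2p}$-admissible $f,g$.*

The proof is in Appendix A. We fix $c_0$ small.

Moving one entry of $\pi$ earlier increases $t$ by at most $1$, since $A^*$ is a down-set. Hence $\mathbb E[\phi(t)\mid\xi]$ is $a$-admissible whenever $1\le\phi(t+1)/\phi(t)\le e^a$. By Jensen's inequality, Lemma 2 therefore applies with $\phi(t),\phi(t')$ in place of $f(\xi),g(\xi')$.

We record two further consequences for $\rho>0$ in Cases I and II. For every set $U$,
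$$N(U)\le\sum_{x,y\in U}v^{d_{\rm H}(x,y)-r}\le CrT_{kkr}(|U|/|B|)^{2/p_*}.\tag{6}$$
This follows from (2), (3) and Statement 1, applied to $f=g=1_Ue^{\mu s}$ with $s=|x|-k$. Next apply Statement 2 with $p=p_*-c_0\kappa$ to $f=g=1_Ae^{\mu s}\min\{1,e^{\mu(s-L)/2}\}$, and split $\|f\|_p^p$ at $s=L/2$. This gives
$$\sum_{x,y\in A\setminus B_{k+L}}v^{d_{\rm H}(x,y)-r}\le CrT_{kkr}\big(e^{-c\kappa L}\varepsilon_{L/2}+e^{-cL}\big).\tag{7}$$

The next lemma turns the freedom in the exponent $p$ into a strict gain.

**Lemma 3.** *Let $0<\tau\le\frac14$ and $\tau(t)=\tau(1+O(\eta))$, with $\eta$ small. Then*
$$\mathbb EV^{1+\tau(t)}\ge1+c\tau\varepsilon-2\varepsilon_L.$$
*If $\tau$ is small enough, then also*
$$\mathbb EV^{1-\tau(t)}\le1-c\tau\varepsilon-c\min\{1,\tau L\}\,\varepsilon_{L/4}+e^{-cL}.$$

*Proof.* Since $t$ is an integer, either $V=1$ or $|\log V|\ge c$. The ratio $V\log V/(V-1)$ is then at least $1+c$ for $V>1$, and at most $1-c$ for $V<1$. For $\tau'=\tau(1+O(\eta))$ this yields
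$$V^{1+\tau'}\ge V+\tau(V-1)+c\tau|V-1|,$$
$$V^{1-\tau'}\le V-\tau(V-1)-c|V-1|\min\{1,\tau(1+\log^+V)\}.$$
The first claim follows from $\mathbb EV\ge1-\varepsilon_L$ and $\mathbb E|V-1|\ge c\varepsilon$. For the second, use the exit height $t_0$ of $A$ itself, which satisfies $\mathbb EV(t_0)=1$ and $\mathbb E|V(t_0)-1|=2\varepsilon$. The variable $t$ is $t_0$ clipped to the window, and clipping adds at most $e^{-cL}$. ∎

Two more lemmas, proved in Appendices B and C, control the levels above the window. Call a level $i>k$ *heavy* if $|A_i|\ge e^{-\log^2n}|A^+|$.

**Lemma 4.** *If $\lim\rho<0$, then every heavy level is $k+o(n)$.*

**Lemma 5.** *Let $Z:=\beta_*n-2\sum_l(\xi_l-\sigma)(\xi'_l-\sigma)$, where all bits are independent $\mathrm{Bern}(\sigma)$. Suppose that $\log n\le K\le n$ and $|A_i|,|A_j|\ge e^{-K}|B|$. Then independent uniform points $X\in A_i$, $Y\in A_j$ can be coupled with $Z$ so that, with probability at least $1-Ce^{-K}$,*
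$$d_{\rm H}(X,Y)\ge Z+c(i+j-2k)-Cn^{1/3}K^{2/3}.$$

The variance of $Z$ is $\beta_*^2n$. By Cramér's theorem [14, Ch. VIII], its tail at $z$ standard deviations is the Gaussian tail times $\exp O((1+|z|^3)/\sqrt n)$, for $z=o(\sqrt n)$.

We also use the standard biased hypercontractive inequality [10, Ch. 10]. Let $\varphi$ be a bit normalized to mean $0$ and variance $1$, whose values have probability at least $\alpha_0$. Then
$$\|a+\varrho b\varphi\|_q\le\sqrt{a^2+b^2}\qquad\text{for }q\ge2,\ \ |\varrho|\le\alpha_0^{1/2-1/q}/\sqrt{q-1},\tag{8}$$
and this inequality tensorizes.

Finally, we need a strict form of the Pinsker inequality of [13]:
$$D(p\|\sigma)\ge(p-\sigma)^2\Big[\frac\lambda{1-2\sigma}+\frac43(1-\sigma-p)^2\Big].\tag{9}$$
To prove it, write $h(p)=\log2-\sum_{j\ge1}\frac{w^j}{2j(2j-1)}$ with $w=(1-2p)^2$. The second derivative in $w$ is at most $-\frac16$, and Taylor's formula at $w=(1-2\sigma)^2$ gives (9).

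### 2.3. Case I: Sublinear Distances

Fix small constants $\eta\gg\eta_1\gg\eta_2$, each sufficiently small in terms of the previous one. Let $L=\lfloor\eta_2n\rfloor$.

**Step 1: counting in balls.** Let $t,t'$ lie in the window. Near pairs with $n_{11}<k/2$ form an exponentially small share of $N(B_t,B_{t'})$. For the other types, $T_{i-1,j,d+1}\ge(cn/r)T_{ijd}$. So all but an $o(1)$ share of the near pairs have $d=r$.

For $d=r$ and $|i-j|=2l$, put $R(x)=(x+l)!(x-l)!/x!^2$, which is nonincreasing in $x$. Then
$$T_{ijr}^2/(T_{iir}T_{jjr})=R(n_{00})R(n_{11})/R(r/2)^2\le1,$$
and this ratio tends to $1$ for fixed $l$. Moreover, $T_{iir}$ grows geometrically in $i$. Sum over $i\equiv j\pmod2$ and apply Cauchy–Schwarz to the two parity classes. Uniformly in the window, we get
$$N(B_t,B_{t'})\le(1+o(1))\sqrt{N(B_t)N(B_{t'})},\qquad\frac{N(B_t)}{|B_t|}\sim\frac{\binom t{r/2}\binom{n-t}{r/2}}{1-2t/n}.\tag{10}$$

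Let $|x|=i\in[k/2,k+L]$. The number of points $y$ near $x$ with $|y|\le i$ and $|y\setminus x|=r/2-l$ is at most
$$2\tbinom i{r/2+l}\tbinom{n-i}{r/2-l}\le Ce^{-cl}\,T_{iir}/\tbinom ni.\tag{11}$$
So for a uniform near pair in $B_t$, the numbers $n_{11}$ and $n_{00}$ differ from $t-r/2$ and $n-t-r/2$ by $O(1)$ in mean. Since $N(B_{t-1})/N(B_t)=\mathbb E[n_{11}/(n_{00}+1)]$ and $1/n=o(\beta)$, (4) gives
$$\log\frac{N(B_t)}{N(B_{t-1})}=\log\frac{n-t-r/2}{t-r/2}+O(1/n)=\Big(\frac2{p_*}+O(\eta\beta)\Big)\log\frac{V(t)}{V(t-1)}.\tag{12}$$

**Step 2: a coupling with a shared part.** Put each coordinate into a set $J$ independently with probability $\eta_1$, and order $J$ at random. Off $J$, sample $(\xi,\xi')$ from the product of $P_{\rho'}$, where $1-\rho'=(1-2\eta)(1-\rho)$. Let $\pi$ list $\xi$ in random order, then $J$, then the rest in random order. Construct $\pi'$ from $\xi'$ with the same ordered $J$.

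Outside an event of probability $e^{-cn}$, every $i$ in the window has $d_{ii}=2\max\{|\xi\setminus\xi'|,|\xi'\setminus\xi|\}$. Both of these counts are binomial with mean $(1-\eta_1)(1-2\eta)r/2$. We claim that
$$N(A^*)\le\mathbb EN(B_t,B_{t'})+o(1)\,N(B)\,\mathbb E|V-V'|.\tag{13}$$

We have $N(A^*)-\mathbb EN(B_t,B_{t'})=\sum_{i,j,\,d\le r}T_{ijd}\,e_{ijd}$, where $e_{ijd}=\theta_{ij}(d)-\mathbb E\theta_{ij}(d_{ij})$. Take $i\ge j$. Then $e_{ijd}\le b_i:=\mathbb P[t\ge i>t']$, which vanishes for $i$ outside the window. If $d-(i-j)\ge(1-\eta)r$, Lemma 1 gives the better bound
$$e_{ijd}\le\mathbb P[t\ge i,\ t'<j,\ d_{ij}>d]\le\mathbb P[t\ge i>t',\ d_{ii}>(1-\eta)r].$$

The function $b(d)=a_i-\theta_{ii}(d)$ is nondecreasing. It is also subadditive, as one sees by passing through a random intermediate point of $S_i$. With $d_0=2\lfloor r/4\rfloor$, we get $b(d)\le\lceil d/d_0\rceil b(d_0)$ and $b_i=\mathbb Eb(d_{ii})\ge b(d_0)/2$. Chernoff's bound now gives $e_{ijd}\le Ce^{-c\eta^2r}b_i$.

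The remaining types have $l>\eta r/2$ in (11). Hence the whole sum is at most
$$Ce^{-c\eta^2r}\sum_iT_{iir}b_i\le Ce^{-c\eta^2r+C\eta_2r}\,\frac{N(B)}{|B|}\sum_i\tbinom nib_i .$$
Since $\sum_i\binom nib_i=|B|\,\mathbb E(V-V')^+$, this proves (13).

Define $\phi(t)=(N(B_t)/N(B))^{(1+\eta)/2}V(t)^{-\eta/2}$. By (10), (13) and the weighted AM–GM inequality,
$$\frac{N(A^*)}{N(B)}\le\frac{\eta\,\mathbb EV+\mathbb E\phi(t)\phi(t')}{1+\eta}.\tag{14}$$
The $o(1)$ errors occur only when $t\ne t'$. They are absorbed because in that case $\frac12(V+V')\ge(1+c)\sqrt{VV'}+c|V-V'|$.

**Step 3: hypercontractivity.** Put $p=p_*-c_0\kappa$, $q=2/p$ and $G=\phi(t)^p$. By (12), Statement 2 of Lemma 2 applies conditionally on the ordered set $J$. It gives $\mathbb E\phi(t)\phi(t')\le\|\mathbb E[G\mid J]\|_q^q$.

To remove the conditioning, let $g$ be nondecreasing with $|\log g|\le CL$. Then $\|\mathbb E[g(t)\mid J]\|_2^2=\mathbb Eg(t)g(t')$ for the coupling of Step 2 with $\rho'=0$. In that coupling, $d_{ij}\ge(\beta_*-C\eta_1)n$ throughout the window. In the $P_\eta$-coupling, $d_{ij}\le(\beta_*(1-\eta)+C\eta_1)n$. Each bound fails with probability at most $Ce^{-c\eta_1^2n}$.

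Write $g$ as a positive combination of the indicators $1\{t\ge i\}$, and compare the two couplings by Lemma 1. Statement 1 of Lemma 2 for $P_\eta$ then gives
$$\|\mathbb E[g(t)\mid J]\|_2\le(1+e^{-cn})\|g(t)\|_b,\qquad b=1+O(\eta).$$
Define $\zeta,q'$ by $1/q=1-\zeta+\zeta/2$ and $1/q'=1-\zeta+\zeta/b$, so that $q'=1+O(\eta\beta)$. Two applications of Hölder's inequality give
$$\|\mathbb E[G\mid J]\|_q\le(\mathbb EG^{q'})^{1-\zeta}\,\|\mathbb E[G^{q'/b}\mid J]\|_2^\zeta\le(1+e^{-cn})\|G\|_{q'}.$$
By (12), $G^{q'}=V^{1-\tau(t)}$ with $\tau=c_0\kappa/p_*$. Since $\tau L\to\infty$ and $1\le q/q'\le2$, Lemma 3 and (14) yield
$$N(A^*)/N(B)\le1-c\beta\varepsilon-c\varepsilon_{L/4}+e^{-cn}.$$

A near pair with a point above level $k+L$ lies entirely above level $k+L/2$. So (7) gives $N(A)\le N(A^*)+(o(1)\varepsilon_{L/4}+e^{-cn})N(B)$. Since $N(A)\ge N(B)$, we conclude that $\varepsilon\le e^{-cn}$.

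### 2.4. Case II: Linear Distances

Let $L=\lfloor\eta|\rho|n\rfloor$ with $\eta$ small. Put $\mathcal D=(r-2L,r]$ if $\rho>0$, and $\mathcal D=(r,r+2L]$ if $\rho<0$. Let $N^\circ$ count the pairs with both weights in $[k-3L,k+L]$ and distance in $\mathcal D$. Put $M_{ij}=\sum_{d\in\mathcal D}T_{ijd}$.

Matching each even $d\in\mathcal D$ with $d-1$ gives
$$M_{i+1,j}/M_{ij}=u^{-1}v^{\pm1}(1+O(L/n)),$$
with the plus sign when $i+j$ is even. Write $[s]$ for the residue of $s$ modulo $2$. Summing the geometric series, we obtain throughout the window
$$\frac{N^\circ(B_{k+s},B_{k+s'})}{N^\circ(B)}=\chi^{[s+s']}\,e^{\mu(s+s')+O(\eta|\rho|(|s|+|s'|))},\qquad\chi=1+\frac{(v-1)(1-u)^2}{1+u^2+2uv}.\tag{15}$$
Put $\phi(k+s)=e^{\mu s+C\eta\rho|s|}$. The ratio (15) is at most $\phi(k+s)\phi(k+s')$ when $\rho>0$, and at least this product when $\rho<0$.

Use the $P_{\rho'}$-coupling, with $\rho'=\rho+c_0\beta\rho$ and $p=p_*-c_0\beta\rho$. Then $\phi^p=V^{1\mp\tau(t)}$ with $\tau=c_0\kappa/p_*$, where the upper sign is for $\rho>0$. Let $r'=\beta_*(1-\rho')n$. By (5) and Hoeffding's inequality,
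$$\mathbb P[|d_{ij}-r'|\ge6L+x]\le Ce^{-cx^2/n}\qquad(k-3L\le i,j\le k+L).\tag{16}$$
Note that $|r-r'|\ge c|\rho|n$, which is much larger than $L$.

**Positive $\rho$.** The kernel $v^{d_{\rm H}}$ is positive semidefinite. So (6), (7) and Cauchy–Schwarz give $N(A)\le N^\circ(A^*)+e^{-c\rho^2n}N(B)$. By Lemma 1 and (16), every $d\in\mathcal D$ satisfies $\theta_{ij}(d)\le(1+e^{-c\rho^2n})\mathbb P[t\ge i,t'\ge j]$. Lemmas 2 and 3 now give
$$1\le N(A)/N(B)\le\|\phi(t)\|_p^2+e^{-c\rho^2n}\le1-c\rho\varepsilon+e^{-c\rho^2n},$$
as required.

**Negative $\rho$.** By (2), $\overline N(B)\le(1+e^{-c\rho^2n})N^\circ(B)$. By (15),
$$\overline N(A)\ge N^\circ(A^*)-2N^\circ(B_{k-2L},B_{k+L})\ge N^\circ(A^*)-e^{-cL}N^\circ(B).$$
Lemma 1 gives
$$N^\circ(A^*)\ge\mathbb EN^\circ(B_t,B_{t'})-\sum_{i,j}M_{ij}\,\mathbb E[\theta_{ij}(d_{ij});\,d_{ij}\le r+2L].\tag{17}$$

To bound the last sum, we show that every feasible $d$ satisfies
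$$\theta_{ij}(d)\le2(a_ia_j)^{1-\omega},\qquad\omega=\min\{\tfrac12,\,C(|d-\beta_*n|+L)/n\}.$$
This is trivial if $\omega=\frac12$. Otherwise, take a $P_\varrho$-coupling with $\varrho=C'(|d-\beta_*n|+L)/n$, so that $d_{ij}\le d$ with probability at least $\frac12$. Then apply Lemma 1 and Statement 1 of Lemma 2.

We also have $M_{ij}\le Ce^{C|\rho|L}V(i)V(j)N^\circ(B)$, $a_iV(i)\le\mathbb EV\le2$ and $V(i)\le e^{CL}$. Therefore
$$M_{ij}\theta_{ij}(d)\le CN^\circ(B)\exp\big(C\eta\rho^2n+C\eta|\rho||d-r'|\big).$$
The event in (17) forces $|d_{ij}-r'|\ge c|\rho|n$. By (16), the sum in (17) is thus at most $e^{-c\rho^2n}N^\circ(B)$. Since $\overline N(A)\le\overline N(B)$, Lemmas 2 and 3 give
$$c|\rho|\varepsilon\le2\varepsilon_L+e^{-c\rho^2n}.\tag{18}$$

If $\lim\rho<0$, then $\varepsilon_L=o(\varepsilon)$ by Lemma 4, and we are done.

Suppose instead that $\rho\to0$. Let $i>k+L$ satisfy $|A_i|\ge e^{-\rho^2n}|B|$. In Lemma 5 with $K=\rho^2n$, the error $n^{1/3}K^{2/3}$ is $o(L)$. Cramér's theorem gives
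$$\overline N(A_i)\ge|A_i|^2e^{-(1-c\eta)\rho^2n/2}.$$
On the other hand, $\overline N(A_i)\le e^{nH(P)}=|B|^2e^{-(1+o(1))\rho^2n/2}$. Thus $\varepsilon_L\le e^{-c\rho^2n}$, and (18) again suffices.

### 2.5. Case III: Distances Near the Diameter

Fix a small $p$ as in Statement 3 of Lemma 2, and then let $L=\lfloor\eta n\rfloor$ with $\eta$ small. A far pair with weights at most $k+3L$ has $n_{11}\le C\eta n$, $n_{01},n_{10}=\sigma n+O(\eta n)$ and $n_{00}\ge cn$. Comparing types, we find that $\overline N(B_t,B_{t'})$ changes as follows.

- The move $(t,t')\to(t+1,t'-1)$ multiplies it by $1+O(\eta)$.
- The move $(t,t')\to(t+1,t'+1)$ multiplies it by at least $c/\eta$.
- For even $t+t'$, the move $(t,t')\to(t+1,t')$ multiplies it by at least $c/\eta$.

For the last claim, send $(i,j,d)$ to $(i+1,j,d-1)$ if $d$ is even. If $d$ is odd, send it to $(i+1,j+1,d)$ when $j<t'$, and to $(i+2,j,d)$ when $j=t'$. This map is at most three-to-one, and it multiplies $T_{ijd}$ by at least $c/\eta$.

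Hence, for $s+s'\ge0$,
$$\overline N(B_{k+s},B_{k+s'})/\overline N(B)\ge(c/\eta)^{\lceil(s+s')/2\rceil}e^{-C\eta(|s|+|s'|)}.$$
Put $\phi(k+s)=\exp(\frac{5\lambda}{4p}s-C\eta|s|)$. Throughout the window,
$$\overline N(B_t,B_{t'})\ge(2\phi(t)\phi(t')-1)\,\overline N(B).$$
Indeed, the right side is negative if $t+t'<2k$. If $t+t'=2k$, use $\phi(t)\phi(t')\le1$. If $t+t'>2k$, use that $\eta$ is small.

Take the coupling from Statement 3 of Lemma 2. Since $\sigma'>\sigma$, the sets $\pi_{k+L}$ and $\pi'_{k+L}$ are disjoint except with probability $e^{-c_1n}$, where $c_1$ does not depend on $\eta$. Disjoint pairs have the largest feasible distance. So Lemma 1 gives
$$\overline N(A^*)/\overline N(B)\ge2\,\mathbb E\phi(t)\phi(t')-1-e^{CL-c_1n}.$$
No point of $B_{k-2L}$ is far from a point of $B_{k+L}$, so $\overline N(A^*)\le\overline N(A)\le\overline N(B)$. Lemma 2, and Lemma 3 with $\tau=\frac14$, now give (18). Lemma 4 finishes this case.

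### 2.6. Case IV: The Critical Window

Let $L=\lfloor n^{0.4}\rfloor$ and $K=n^{0.03}$. In this subsection we omit additive terms $O(e^{-cK})$, with pair counts normalized by $|B|^2$. In particular, we ignore the levels below the window.

Let $G_{ij}$ be the probability that independent uniform points of $S_i$ and $S_j$ are near. Put $\nu=T_{kkr}/\binom nk^2$. For feasible types with $i-k,\,j-k,\,d-r=O(L)$, Stirling's formula gives
$$\frac{T_{ijd}}{\binom ni\binom nj}\sim\nu\asymp\frac{e^{-\rho^2n/2}}{\sqrt n},\qquad\min\{G_{ij},1-G_{ij}\}\le C\sqrt n\,\nu.\tag{19}$$

Put $m=\mathbb EV$, $\mathcal S=\mathbb E[V\log V-V+1]$ and $q_i=|(A^*\triangle B)\cap S_i|/|B|$. Up to an omitted term, $m=1-\varepsilon_L$. As $t$ is an integer, $\mathcal S\asymp\mathbb E[|V-1|(1+\log^+V)]$. Therefore
$$\varepsilon+\mathbb E[V|t-k|]+\sum_iq_i(1+|i-k|)\le C\mathcal S,\qquad\mathcal S\le CL.\tag{20}$$

The space $L^2(S_i)$ is the orthogonal sum of the spaces of homogeneous harmonic multilinear polynomials of degree $\ell\le i$. These are inequivalent irreducible representations of the symmetric group, of dimension $m_\ell=\binom n\ell-\binom n{\ell-1}$ (see [2]). By Schur's lemma, each $N(A_i^*,A_j^*)$ splits according to degree. Write $N(A^*)=|B|^2\sum_\ell N_\ell$ for the resulting decomposition.

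**Degree zero.** A pair is near exactly when $O:=|x\cap y|\ge b:=\lceil(i+j-r)/2\rceil$. By (19), raising $i$ by one with $b$ fixed adds $(\sigma+o(1))\nu$ to the probability of this event. Raising $b$ by one subtracts $(1+o(1))\nu$. Hence
$$G_{k+s,k+s'}=G_{kk}-\nu\Big((\tfrac12-\sigma)(s+s')+\tfrac12[s+s']+o(|s|+|s'|)\Big).\tag{21}$$
Average this over $B_t\times B_{t'}$. The depths $t-|x|$ and $t'-|y|$ are asymptotically independent geometric variables with a fixed law, and their sum is more likely to be even than odd. So the parity term is asymptotically smallest when $t+t'$ is even. Since $|B|^2N_0=\mathbb EN(B_t,B_{t'})$ for independent $t,t'$, (4) and (20) give
$$N_0\le m^2\frac{N(B)}{|B|^2}-\nu\,\frac{1-2\sigma}\lambda\,m\,\mathbb E[V\log V]+o(\nu\mathcal S).\tag{22}$$

**Degree one.** Put $w_i=|B|^{-1}\sum_{x\in A^*_i}(x-\frac in\mathbf 1)$. Then $N_1=\sum_{i,j}\Lambda_{ij}\langle w_i,w_j\rangle$, where
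$$\Lambda_{ij}=\frac{\mathrm{Cov}(1\{O\ge b\},O)}{\mathrm{Var}\,O}=\frac{b(n-i-j+b)\,\mathbb P[O=b]}{n\,\mathrm{Var}\,O}\sim\nu .$$
The coordinates of each $w_i$ are nonincreasing and sum to zero, so $\langle w_i,w_j\rangle\ge0$.

Generate $\pi$ from $\xi\sim\mathrm{Bern}(\sigma)^{\otimes n}$. Then $w:=\mathbb E[V(\xi-\sigma\mathbf1)]=\sum_ic_iw_i$ with $c_i=1-o(1)$. Hence $N_1\le(1+o(1))\nu|w|^2$.

Under the measure with density $V/m$, the bit $\xi_l$ has mean $p_l=\sigma+w(l)/m$. Since $\mathbb E[V\mid\xi]$ is $(\lambda+o(1))$-admissible, $p_l\le\frac12+o(1)$. Superadditivity of relative entropy gives $m\sum_lD(p_l\|\sigma)\le\mathbb E[V\log V]-m\log m$. By (9),
$$N_1\le(1-c)\,\nu\,\frac{1-2\sigma}\lambda\,m\,\big(\mathbb E[V\log V]-m\log m\big).\tag{23}$$

**Higher degrees.** Let $f$ be the indicator of a subset of $S_i$, and suppose that this subset or its complement has density at most $\alpha\le1$. For $Q\ge\log(n/\alpha)$ and $1\le\ell\le\sqrt n$, we claim that
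$$\|f^{=\ell}\|_2\le\alpha\,(C\max\{1,Q/\ell\})^{\ell/2}.\tag{24}$$
The $L^2$ norms of $g=f^{=\ell}$ on $S_i$ and under $\mathrm{Bern}(i/n)^{\otimes n}$ differ by a factor at most $C^\ell$. By Schur's lemma it suffices to check this on $\prod_{l\le\ell}(x_{2l-1}-x_{2l})$, where it is a direct computation. Since $S_i$ has product measure at least $1/(n+1)$, (8) gives $\|g\|_q\le(n+1)^{1/q}(Cq)^{\ell/2}\|g\|_2$ on $S_i$. Combine this with $\|g\|_2^2\le\alpha^{1-1/q}\|g\|_q$ and $q=\max\{2,Q/\ell\}$ to obtain (24).

Computing a Hilbert–Schmidt norm shows that the kernel $1\{d_{\rm H}\le r\}$ has norm $m_\ell^{-1/2}\|1\{d_{\rm H}(x,\cdot)\le r\}^{=\ell}\|_2$ in degree $\ell$. Degrees $\ell>\sqrt n$ therefore contribute at most $e^{CL-c\sqrt n}$.

For the other degrees, apply (24) to the kernel with $Q_0=Cn^{0.02}$, using (19). Apply it also to $A_i^*$ with $Q_i=C(K+|i-k|)$, after increasing $q_i$ by $e^{-K}$. As $m_\ell\ge c(n/\ell)^\ell$, the contribution of $(i,j,\ell)$ is at most $C\sqrt n\,\nu\,q_iq_j\,z^{\ell/2}$, where
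$$z=\frac{C\ell}n\prod_{a\in\{0,i,j\}}\max\{1,Q_a/\ell\}\le C\min\{n^{-0.18},\ \ell Q_0Q_iQ_j/n\}.$$
Here the product has three factors even if $i=j$. By (20), $\sum_iq_iQ_i\le C\min\{K\mathcal S,L\}$. Consequently
$$\sum_{\ell\ge2}N_\ell\le C\nu\,n^{-1/2}Q_0KL\,\mathcal S=o(\nu\mathcal S).\tag{25}$$

**Levels above the window.** Suppose that $\max\{i,j\}>k+L$ and $|A_i|,|A_j|\ge e^{-K}|B|$. Then $i+j-2k\ge L/2$, and Lemma 5 gives
$$\frac{N(A_i,A_j)}{|A_i||A_j|}\le\mathbb P[Z\le r-cL]\le G_{kk}-c\nu L\le\frac{N(B)}{|B|^2}-c\nu L.$$
For the middle inequality, both tails equal the Gaussian tail up to a factor $1+O(n^{-0.4})$, by Cramér's theorem and Stirling's formula. The shift by $cL$ is of order $n^{-0.1}$ standard deviations. The last inequality follows from (21).

The pairs with a point above the window make up a fraction $1-m^2\ge\varepsilon_L$ of $A\times A$. Adding (22), (23) and (25), we get
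$$0\le\frac{N(A)-N(B)}{\nu|B|^2}\le-cm\mathcal S+C\varepsilon_L+o(\mathcal S)-c\varepsilon_LL+e^{-cK}.$$
Since $\mathcal S\le CL$, the right side is at most $-c\mathcal S+e^{-cK}$. By (20), $\varepsilon\le e^{-cK}$. This completes the proof of Proposition 1. ∎

### 2.7. From Closeness to Equality

By (1) and the monotonicity of $F$,
$$N(A)-N(B)\le-2\Delta|A^+|+N(A^+)+N(A^-).$$
In Case IV, $N(A^\pm)\le|A^+|^2=o(\Delta|A^+|)$, because $\Delta\asymp\nu|B|$. In Cases I and II with $\rho>0$, (3) and (6) give $N(A^\pm)\le Cr\varepsilon^{c\beta}\Delta|A^+|=o(\Delta|A^+|)$. Either way $N(A)<N(B)$, a contradiction.

There remain Cases II and III with $\rho<0$. Since $\overline N(A\cap B)\ge\overline N(B)-2|A^-|\overline F(k)$, optimality implies
$$2\overline N(A^+,A\cap B)+\overline N(A^+)\le2|A^+|\overline F(k).\tag{26}$$
By (2) and (3), $\overline F(k+1)=\overline F(k)+\Delta\ge(1+n^{-2})\overline F(k)$. To contradict (26), it is therefore enough to show that every heavy level $i$ satisfies
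$$\overline N(A_i,A\cap B)\ge(1-n^{-3})\,|A_i|\,\overline F(k+1).\tag{27}$$
Because $A\cap B$ is a down-set, deleting elements of $x$ cannot increase the number of points of $A\cap B$ far from $x$.

Suppose first that $\rho\to0$ and $i-k\ge C|\rho|n$, with $C$ large. Then $\overline F(i)=(1-o(1))|B|$, while $|A^-|$ and $\overline F(k+1)$ are $o(|B|)$. So (27) holds.

Otherwise, let $x$ be a random $(k+1)$-subset of a uniform point of $A_i$. Its density $f$ with respect to the uniform measure on $S_{k+1}$ satisfies
$$f\le\tbinom ni/|A_i|\le\varepsilon^{-1}e^{\log^2n+C(i-k)}.$$
Let $y$ be a uniform point of $B$ far from $x$. By (2) and (3), with probability $1-n^{-\omega(1)}$ the type $(k+1,j,d)$ of the pair has $k-j\le\log^2n$ and $d-r\le\log^2n/|\rho|$.

Fix such a type. The law $(n_{ab}/n)$ has correlation $(1+o(1))\rho$, and $|\rho|\le\sigma/(1-\sigma)\le1-c$. Thus (8) applies with $q=c/\rho^2$ if $\rho\to0$, and with a fixed $q>2$ otherwise. In both situations $(i-k)/q=o(\rho^2n)$, by Lemma 4 in the second.

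Under the product of this law, the type has probability at least $(n+1)^{-3}$. Hölder's inequality and (8) give
$$\mathbb P[y\in A^-\mid\text{type}]\le(n+1)^3\|f\|_\infty^{1/q}\Big(|A^-|/\tbinom nj\Big)^{1/2}\le\varepsilon^{1/2-1/q}e^{o(\rho^2n)}.$$
By Proposition 1 this is at most $e^{-c\rho^2n}$. This proves (27), and with it Theorem 1. ∎

## 3. Proof of Theorem 2

Theorem 1 gives $N_{\max}(M)\le N(B_k)$. A random $M$-subset of $B_k$ gives a lower bound of the same order, since $M\ge c|B_k|$.

Now let $r=o(n)$. For $M_1\le M_2=o(2^n)$, take $\lfloor M_2/M_1\rfloor$ independent random translates of an optimal set of size $M_1$. A given near pair of one translate lies in another with probability at most $M_2/2^n$. Hence
$$N_{\max}(M_2)\ge(1-o(1))\lfloor M_2/M_1\rfloor N_{\max}(M_1).$$
Apply this to $(M_1,M_2)=(|B_{k-j}|,M)$ and $(M,|B_{k+j}|)$ for fixed $j$. By Theorem 1 with $\delta/2$, both balls are optimal. By (10), both have average degree asymptotic to that of $B_k$. Letting $j\to\infty$ removes the effect of the integer parts. ∎

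## Appendix A. Proof of Lemma 2

Admissibility is preserved by fixing coordinates and by taking $L^p$ norms over some coordinates. By induction, it suffices to treat one coordinate.

The form $Q(f,g)=\mathbb Ef(\xi)g(\xi')$ satisfies $Q(f,g)^2\le Q(f,f)Q(g,g)$ for positive correlation. It satisfies the opposite inequality for negative correlation, where its determinant is negative. So we may take $f=g=(1,e^a)$. We need the sign of
$$G(a)=\tfrac2p\log(1-\sigma+\sigma e^{pa})-\log(P'_{00}+2P'_{01}e^a+P'_{11}e^{2a}),\qquad G(0)=0 .$$

*Statement 1.* Put $\psi(x)=\log\frac{v+e^x}{1+ve^x}$. This function is odd, and
$$\psi'(x)=\frac{1-v^2}{1+v^2+2v\cosh x},\qquad1-v^2=\frac{\rho\,\sigma(1-\sigma)}{P_{00}P_{11}}.$$
The marginal of $P$ gives $\lambda=\mu+\psi(\mu)$, that is, $p_*=1+\psi(\mu)/\mu$. With $x=a-\mu$ and $\Theta(z)=1/(1+e^{-z})$,
$$\tfrac12G'(a)=\Theta\big(x+x\psi(\mu)/\mu\big)-\Theta\big(x+\psi(x)\big).$$
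This is odd in $x$, so $G(2\mu-a)=G(a)$. Moreover, $\mathrm{sgn}(\rho)\psi(x)/x$ is strictly decreasing in $|x|$. Hence $\mathrm{sgn}(\rho)G$ decreases on $(-\infty,0]$ and increases on $[0,\mu]$. It is therefore nonnegative, and vanishes only at $0$ and $2\mu$.

*Statement 2.* In Cases I and II, $v|1-v^2|\asymp\kappa$. So $|(\psi(x)/x)'|\ge c\kappa$ for $\mu/2\le|x|\le3\mu/2$, and $|G'(a)|\ge c\kappa|a|$ for $|a|\le\mu/2$. The monotonicity and symmetry above give
$$\mathrm{sgn}(\rho)\,G(a)\ge c\kappa\min\{a^2,1\}\qquad(a\le3\mu/2).$$
On this half-line, the derivatives of $G$ in $p$ and in $\rho'$ are $O(\min\{a^2,1\})$. So the sign persists under perturbations of size $c_0\kappa$.

*Statement 3.* Replace $\sigma$ by $\sigma'$ in $G$. The derivative $G'$ has the sign of
$$pa-\tfrac78\lambda-\log\frac{\sigma'e^a}{1-2\sigma'+\sigma'e^a}.$$
This function is convex, vanishes at $0$, and has negative slope there when $p$ is small. So $G\le0$ on $(-\infty,a_0]$ provided $G(a_0)\le0$, where $a_0=3\lambda/(2p)$. We have
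$$G(a_0)\le\tfrac2p\log\big((1-\sigma')e^{-3\lambda/4}+\sigma'e^{3\lambda/4}\big)-\log(2\sigma').$$
The first logarithm is negative, because $0<\frac34\lambda<\log\frac{1-\sigma'}{\sigma'}$. Hence $G(a_0)<0$ for small $p$. ∎

## Appendix B. Proof of Lemma 4

In this appendix $\sigma$, $\beta$ and $P$ denote their limits. Inequality (26) used only optimality. Together with (2), it gives
$$\overline N(A^+,A)\le|A^+|\,e^{n(H(P)-h(\sigma))+o(n)}.\tag{28}$$
Suppose that along a subsequence there is a heavy level $i\ge k+\eta n$. We construct more far pairs than (28) allows.

**A block profile.** Cut $[n]$ into $m=\lfloor\sqrt n\rfloor$ consecutive blocks of size $m$ and a remainder. Let $(k_1,\dots,k_m)$ be the most frequent vector of block weights in $A_i$. Let $\mathcal C$ consist of all sets with $k_{b+1}$ elements in block $b$ for each $b<m$, and no other elements.

Since $A$ is a shifted down-set, $\mathcal C\subseteq A^+$. Also $|\mathcal C|=|A^+|e^{-o(n)}$. Pass to a subsequence along which the empirical law of the numbers $k_b/m$ converges to the law of a random variable $\mathsf p$. Then
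$$\tfrac1n\log|A^+|\to\mathbb Eh(\mathsf p)=:h(\sigma)-D_0,\qquad D_0\ge0,\qquad\bar p:=\mathbb E\mathsf p\ge\sigma+\eta.$$
Moreover, $\mathsf p\le\frac12$ almost surely. Otherwise, slightly lowering the block densities above $\frac12$ would produce a subset of $A^+$ larger than $A^+$.

**A tangent inequality.** For $v\ge1$ and a law $\Pi$ of two bits, put $J_v(\Pi)=H(\Pi)+\Pi(X\ne Y)\log v$. Let $\Pi_v(p,q)$ maximize $J_v$ given the means $p,q$, and let $\Gamma_v(p,q)$ be the maximum. For $v>1$, let $\gamma$ be the value of $1/p_*$ attached to $P_v:=\Pi_v(\sigma,\sigma)$.

We can write $\Pi=\Pi_v(p,q)$ as $f(x)g(y)P_v(x,y)$. By the Gibbs variational inequality and (R),
$$D(\Pi\|P_v)=\mathbb E_\Pi\log(fg)\le\gamma\big(D(p\|\sigma)+D(q\|\sigma)\big)+\log(\|f\|_{p_*}\|g\|_{p_*})\le\gamma\big(D(p\|\sigma)+D(q\|\sigma)\big).$$
This rearranges to
$$\Gamma_v(p,q)\ge\Gamma_v(\sigma,\sigma)+\gamma\big(h(p)+h(q)-2h(\sigma)\big).\tag{29}$$
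By the equality cases in Appendix A, (29) is strict for $\sigma<p\le\frac12$.

**A family of couplings.** If $D_0=0$, put $\Pi^v(p)=\Pi_v(p,p)$. If $D_0>0$, put $D_1=h(\bar p)-h(\sigma)$ and $\zeta=D_0/(D_0+D_1)$. Let $W$ be the channel from $X$ to $Y$ under $\Pi_v(\bar p,\sigma)$, and set
$$\Pi^v(p)=(1-\zeta)\,\Pi_v(p,\sigma)+\zeta\,\mathrm{Bern}(p)\otimes W .$$
The quantity $J_v(\mathrm{Bern}(p)\otimes W)-h(p)$ is affine in $p$, and $\zeta D_1=(1-\zeta)D_0$. So in both cases (29) gives
$$\mathbb E\big[J_v(\Pi^v(\mathsf p))-h(\mathsf p)\big]>\Gamma_v(\sigma,\sigma)-h(\sigma)\ge H(P)+\beta\log v-h(\sigma)\qquad(v>1).$$

The mean distance $\mathbb E\,\Pi^v(\mathsf p)(X\ne Y)$ is continuous in $v$. As $v\to\infty$ it tends to at least $\bar p+\sigma>\beta$. If it is at least $\beta$ at $v=1$, choose $v=1$. The bits are then independent, and their mean conditional entropy is $h(\sigma)>H(P)-h(\sigma)$. Otherwise, choose $v$ so that the mean distance equals $\beta$. In either situation it is at least $\beta$, and
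$$\mathbb E\big[H(\Pi^v(\mathsf p))-h(\mathsf p)\big]>H(P)-h(\sigma).\tag{30}$$

When $D_0>0$, the second marginal $\mathsf q$ of $\Pi^v(\mathsf p)$ has mean $\sigma$. By concavity of $h$ and strict data processing for the positive channel $W$,
$$h(\sigma)-\mathbb Eh(\mathsf q)<\zeta\big(h(\bar p)-\mathbb Eh(\mathsf p)\big)=D_0.\tag{31}$$

Mix $\Pi^v(p)$ with a small multiple of a law having no mass at $(1,1)$. Give that law the means $(p,p)$ if $D_0=0$, and $(p,\sigma-\eta/2)$ if $D_0>0$. The mean distance now exceeds $\beta$, and (30) still holds. When $D_0>0$, we have $\mathbb E\mathsf q<\sigma$, and still $\mathbb Eh(\mathsf q)>\mathbb Eh(\mathsf p)$ by (31).

Round these laws to joint types on the blocks. This defines a biregular graph of far pairs between $\mathcal C$ and a class $\mathcal C'$ with prescribed block weights. By (30), its number of edges exceeds the bound (28) by an exponential factor.

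If $D_0=0$, then $\mathcal C'=\mathcal C\subseteq A$. If $D_0>0$, then $\mathcal C'\subseteq B$ and $|A^-|=o(|\mathcal C'|)$, so almost all the edges end in $A$. Both conclusions contradict (28). ∎

## Appendix C. Proof of Lemma 5

Let $p_l=\mathbb P[X_l=1\mid X_1,\dots,X_{l-1}]$ and $\tilde p_l=\min\{p_l,\frac12\}$. Using independent uniform variables $\omega_l\in[0,1]$, generate
$$X_l=1\{\omega_l\le p_l\},\qquad\tilde X_l=1\{\omega_l\le\tilde p_l\},\qquad\xi_l=1\{\omega_l\le\sigma\}.$$
Generate $Y,\tilde Y,\xi'$ independently in the same way, with conditional probabilities $q_l$. Put
$$\Omega=\sum_l\big((p_l-\sigma)^2+(q_l-\sigma)^2\big),\qquad R=n^{1/3}K^{2/3}\ge K.$$
Write $\mathbb E_l$ for the expectation given the past before step $l$. Fix a small $\eta>0$, on which $C$ may depend in this appendix.

Suppose that an adapted sequence satisfies $\mathbb E_l[W_l^2e^{|W_l|/2}]\le C(|p_l-\sigma|+|q_l-\sigma|)$. For $|\zeta|\le\frac12$, the AM–GM inequality gives
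$$\log\mathbb E_le^{\zeta(W_l-\mathbb E_lW_l)}\le\eta|\zeta|\big((p_l-\sigma)^2+(q_l-\sigma)^2\big)+C|\zeta|^3 .$$
Take $\zeta=\pm\frac12(K/n)^{1/3}$ and apply Markov's inequality. With probability at least $1-2e^{-K}$,
$$\Big|\sum_l(W_l-\mathbb E_lW_l)\Big|\le\eta\Omega+CR.\tag{32}$$

Write $p(1)=p$ and $p(0)=1-p$. The following three sequences satisfy the hypothesis.

1. Let $W_l=\log(p_l(X_l)/\sigma(X_l))$. Its conditional mean is $D(p_l\|\sigma)$. Its sum is $nh(\sigma)+\lambda(i-k)-\log|A_i|\le\lambda(i-k)+CK$.

2. Let $W_l=\log(p_l(X_l)/\tilde p_l(\tilde X_l))$. Its conditional mean is $h(\tilde p_l)-h(p_l)$. For each fixed $x$, successive conditioning gives $\mathbb E[1\{\tilde X=x\}/\prod_l\tilde p_l(x_l)]\le1$. Since $\tilde X\in A$, we get $\mathbb Ee^{\sum W_l}\le|A|/|A_i|\le e^K$. So the sum is at most $2K$, except with probability $e^{-K}$.

3. Let $W_l=(X_l-\sigma)(Y_l-\sigma)-(\xi_l-\sigma)(\xi'_l-\sigma)$. Its conditional mean is $(p_l-\sigma)(q_l-\sigma)$.

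By (9), every $p\in[0,1]$ satisfies
$$D(p\|\sigma)+h(\min\{p,\tfrac12\})-h(p)\ge\Big(\frac\lambda{1-2\sigma}+c\Big)(p-\sigma)^2 .$$
Apply (32) to the first two sequences and to their analogues for $Y$. This gives
$$\Big(\frac\lambda{1-2\sigma}+c-4\eta\Big)\Omega\le\lambda(i+j-2k)+CR.$$
For the third sequence we have the identity
$$d_{\rm H}(X,Y)-Z=(1-2\sigma)(i+j-2k)-2\sum_lW_l ,$$
and (32) gives $2\sum_lW_l\le(1+2\eta)\Omega+CR$. For small $\eta$, these bounds prove the lemma. ∎
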